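\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\da}{\Delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Coloring complexes of complete graphs as retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
$\thom(K_m,K_n)$ is the polyhedral complex of $m$-tuples of disjoint
nonempty subsets of an $n$-element set. Babson and Kozlov proved that it
is homotopy equivalent to a wedge of $(n-m)$-dimensional spheres, counted
the spheres, and deduced a lower bound for chromatic numbers.

We give a short proof of these results. It rests on one observation:
$\thom(K_m,K_n)$ is a retract of the $(n-m)$-skeleton of a product of
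simplices. There is no induction on $m$ or $n$, and no use of nerve
theorems, fiber theorems or discrete Morse theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The complexes under study.}

All graphs are finite, undirected and without loops. We write
$[n]=\{1,\dots,n\}$, and $K_n$ for the complete graph on $[n]$. For a
finite set $A$, let $\da_A$ be the simplex of probability vectors on $A$.
Its vertices are denoted $e_c$, $c\in A$, and $\supp x$ is the set of
indices of the nonzero coordinates of $x$.

\begin{df}
For graphs $G$ and $H$, the complex $\thom(G,H)$ consists of all tuples
$(x_v)_{v\in V(G)}$ of points of $\da_{V(H)}$ such that, whenever $u$ and
$v$ are adjacent in $G$, every element of $\supp x_u$ is adjacent in $H$
to every element of $\supp x_v$.
\end{df}

This is a union of faces of a product of simplices. It is the geometric
realization of the complex in \cite[Definition 1.2]{BK}. When $H=K_n$, we
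call the elements of $[n]$ {\it colors}.

\subsection{Results and earlier work.}

Lov\'asz introduced the $\thom$ complexes as a source of lower bounds for
the chromatic number $\chi(G)$, extending his solution of the Kneser
conjecture \cite{Lo}. The case of complete graphs is described by the
following two theorems of Babson and Kozlov.

\begin{thm}\label{wedge}
{\rm (\cite[Propositions 4.5 and 4.6]{BK}).}
For $n\geq m\geq 1$, the complex $\thom(K_m,K_n)$ is homotopy equivalent
to a wedge of $f(m,n)$ spheres of dimension $n-m$, where
\begin{equation}\label{count}
f(m,n)=\sum_{j=2}^m(-1)^{m-j}\binom mj(j-1)^n.
\end{equation}
\end{thm}

For $m\geq 2$, exchanging $x_1$ and $x_2$ is a free $\zz$-action on
$\thom(K_m,G)$. For a free $\zz$-complex $Y$, let
$\varpi_1(Y)\in H^1(Y/\zz;\zz)$ be the first Stiefel-Whitney class of the
double cover $Y\to Y/\zz$.

\begin{thm}\label{bound}
{\rm (\cite[Theorem 1.7]{BK}).}
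Let $G$ be a graph, $m\geq 2$ and $k\geq 0$. If
$\varpi_1^k(\thom(K_m,G))\neq 0$, then $\chi(G)\geq k+m$.
\end{thm}

\noindent
(The statement in \cite{BK} also admits $k=-1$. This adds nothing, since
there are no nonzero classes of negative degree.)

The substance of Theorem~\ref{wedge} is that $\thom(K_m,K_n)$ is
$(n-m-1)$-connected. In the language of deleted products, this goes back
to B\'ar\'any, Shlosman and Sz\H{u}cs \cite[Lemma 1]{BSS}, and it has
been proved several times.
\begin{itemize}
\item Babson and Kozlov use a double induction, an acyclic matching and a
nerve theorem. Engstr\"om \cite{En} extends their method to
$\thom(G,K_n)$.
\item \v{C}uki\'c and Kozlov \cite{CK} deform loops and cycles in
$\thom(G,K_n)$ one color at a time. Abrams, Gay and Hower \cite{AGH}
combine the Seifert-van Kampen theorem with a spectral sequence.
\item Blagojevi\'c and Ziegler \cite[Section 3.2]{BZ} use induction on
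$m$, applying Smale's fiber theorem to the projection of
$\thom(K_m,K_n)$ onto a skeleton of $\thom(K_{m-1},K_n)$. This is the
shortest earlier proof we know. Malen \cite{Ma} gives an argument of the
same kind for $\thom(G,K_n)$.
\item Dobbins, Holmsen and Lee \cite{DHL} use discrete Morse theory.
\end{itemize}

We obtain the connectivity in a single step. The complex $\thom(K_m,K_n)$
lies, by definition, in the convex polytope $(\da_{[n]})^m$, and we show
that the $(n-m)$-skeleton of this polytope retracts onto it. The
retraction is built cell by cell from straight-line homotopies. No other
$\thom$ complex is involved, and no theorem on covers, fibers or matchings
is needed. The passage from connectivity to a wedge of spheres is the
standard one, as in \cite{BK}.

Several ingredients are borrowed. Moving a vertex to a color that no other
vertex may use is the collapse in the proof of
\cite[Proposition 4.5]{BK}. That cells of low dimension leave colors to
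spare is exploited in \cite{CK,BZ,Ma}. The cell-by-cell extension is the
argument of the classical carrier lemma, see \cite[Lemma 10.1]{Bj}, and
our rule for replacing repeated colors was suggested by the parking
problem of \cite{KW}. The retraction, and the carrier that produces it,
are new to the best of our knowledge.

\subsection{Plan of the paper.}

Section 2 fixes notation, and Section 3 recalls two textbook facts. In
Section 4 we construct the retraction, count the spheres, and prove
Theorem~\ref{bound}.

\section{Notation and basic facts}\label{basic}

Fix $n\geq m\geq 1$, and set
\[
d=n-m,\qquad P=(\da_{[n]})^m,\qquad X=\thom(K_m,K_n).
\]
Thus $X$ consists of the points $(x_1,\dots,x_m)\in P$ whose supports are
pairwise disjoint.

\smallskip\noindent
(1) A face $\sigma=\da_{A_1}\times\dots\times\da_{A_m}$ of $P$ is recorded
by the set of pairs $\{(i,c)\,|\,c\in A_i\}$, which we also call $\sigma$.
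Inclusion of faces is inclusion of sets of pairs, and
$\dim\sigma=|\sigma|-m$. So the $d$-skeleton $P^{(d)}$ consists of the
faces with $|\sigma|\leq n$.

\smallskip\noindent
(2) The cells of $X$ are the faces in which no color occurs twice. Hence
$X$ is a subcomplex of $P^{(d)}$, and $\dim X=d$.

\smallskip\noindent
(3) A proper coloring $G\to K_n$ induces a map $\thom(K_m,G)\to X$, by
pushing probability vectors forward. For $m\geq 2$ this map commutes with
the exchange of $x_1$ and $x_2$.

\section{Tools from topology}

A space is called $(-1)$-connected if it is nonempty, and a wedge of no
spheres is a point.

\begin{prop}\label{tools}
Let $Y$ be a finite CW complex, and let $d\geq 0$.
\begin{enumerate}
\item[(a)] If $Y$ is contractible, then its $d$-skeleton is
$(d-1)$-connected.
\item[(b)] If $Y$ is $d$-dimensional and $(d-1)$-connected, then $Y$ is
homotopy equivalent to a wedge of $d$-dimensional spheres.
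\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is cellular approximation \cite[Corollary 4.12]{Ha}. Part (b) is
clear for $d\leq 1$. For $d\geq 2$, the group $H_d(Y)$ is free, and the
Hurewicz theorem \cite[Theorem 4.32]{Ha} represents a basis by maps
$S^d\to Y$. Their wedge is a homology isomorphism of simply connected CW
complexes, hence a homotopy equivalence \cite[Corollary 4.33]{Ha}.
\end{proof}

\section{Homomorphisms from complete graphs}

\subsection{The retraction.}

We first find a supply of contractible subcomplexes of $X$.

\begin{lm}\label{nested}
If $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m\subseteq[n]$,
then $X\cap(\da_{S_1}\times\dots\times\da_{S_m})$ is contractible.
\end{lm}

\begin{proof}
Choose $c_i\in S_i\setminus S_{i-1}$. For $i=m,m-1,\dots,1$ in turn, move
$x_i$ along a straight line to $e_{c_i}$. The supports stay disjoint,
since the only color that $x_i$ can acquire is $c_i$, while the $x_j$ with
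$j<i$ are supported in $S_{i-1}$, and those with $j>i$ already equal
$e_{c_j}$. This contracts the space to its point
$(e_{c_1},\dots,e_{c_m})$.
\end{proof}

\begin{prop}\label{retract}
$X$ is a retract of $P^{(d)}$.
\end{prop}

\begin{proof}
Let $\rho\subseteq[m]\times[n]$ have at most $n$ elements. Let $U(\rho)$
be the set of colors occurring in $\rho$, and let
$t(\rho)=|\rho|-|U(\rho)|$ be the number of repetitions. We replace the
repetitions by fresh colors:
\[
S(\rho)=U(\rho)\cup
\{\text{the $t(\rho)$ smallest colors outside $U(\rho)$}\}.
\]
Then $|S(\rho)|=|\rho|$. Moreover, $\rho\subseteq\rho'$ implies
$S(\rho)\subseteq S(\rho')$. Indeed, $U(\rho)\subseteq U(\rho')$ and
$t(\rho)\leq t(\rho')$, and each of the $t(\rho)$ smallest colors outside
$U(\rho)$ either lies in $U(\rho')$ or is among the $t(\rho)$ smallest
colors outside $U(\rho')$.

For a face $\sigma$ of $P^{(d)}$, put $\sigma_i=\sigma\cap([i]\times[n])$
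and
\[
C(\sigma)=X\cap(\da_{S(\sigma_1)}\times\dots\times\da_{S(\sigma_m)}).
\]
The sets $\sigma_i$ are nonempty and strictly increasing, hence so are the
sets $S(\sigma_i)$. By Lemma~\ref{nested}, $C(\sigma)$ is contractible.
Also, $C(\tau)\subseteq C(\sigma)$ when $\tau$ is a face of $\sigma$, and
$C(\sigma)$ contains $\sigma$ when $\sigma$ is a cell of $X$.

Start with the identity map $r$ of $X$, and extend it over the other faces
of $P^{(d)}$ in order of increasing dimension, keeping
$r(\sigma)\subseteq C(\sigma)$. This is always possible, because $r$
already maps the boundary of $\sigma$ into the contractible space
$C(\sigma)$. The result is a retraction $r:P^{(d)}\to X$.
\end{proof}

For example, if $m=3$, $n=5$ and $(A_1,A_2,A_3)=(\{4\},\{2,4\},\{2\})$,
then the sets $S(\sigma_i)$ are $\{4\}$, $\{1,2,4\}$ and $\{1,2,3,4\}$.

\subsection{The homotopy type of $\thom(K_m,K_n)$.}

\begin{proof}[Proof of Theorem~\ref{wedge}]
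Since $P$ is convex, $P^{(d)}$ is $(d-1)$-connected by
Proposition~\ref{tools}(a), and so is its retract $X$. By
Proposition~\ref{tools}(b), $X$ is homotopy equivalent to a wedge of
$d$-dimensional spheres. Let $f(m,n)$ be their number, so that the Euler
characteristic of $X$ is $1+(-1)^df(m,n)$.

A cell of $X$ assigns each color to at most one element of $[m]$, and
leaves no element without a color. If we drop the last condition, and
assign colors only to a given $j$-element subset of $[m]$, then the sum of
$(-1)^{|\sigma|}$ over all assignments $\sigma$ is $(1-j)^n$. By
inclusion-exclusion,
\[
1+(-1)^df(m,n)=\sum_{\sigma\text{ a cell of }X}(-1)^{|\sigma|-m}
=\sum_{j=0}^m(-1)^j\binom mj(1-j)^n .
\]
The terms $j=0$ and $j=1$ equal $1$ and $0$, and \eqref{count} follows.
\end{proof}

\begin{rem}
The other descriptions of $f(m,n)$ in \cite[Proposition 4.6]{BK} follow
from \eqref{count}. The identity $m\binom{m-1}{j}=(m-j)\binom mj$ gives,
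term by term,
\[
f(m,n)=mf(m-1,n-1)+(m-1)f(m,n-1)\qquad(n>m\geq 2).
\]
Write $\left\{{a\atop b}\right\}$ for the Stirling numbers of the second
kind. The identity $j\binom mj=m\binom{m-1}{j-1}$ gives, for $n>m$,
\[
f(m,n)+f(m,n-1)=m\sum_{k=1}^{m-1}(-1)^{m-1-k}\binom{m-1}{k}k^{n-1}
=m!\left\{{n-1\atop m-1}\right\}.
\]
Since $\thom(K_m,K_m)$ consists of $m!$ points, $f(m,m)=m!-1$. Therefore
\begin{gather*}
(1+x)\sum_{n\geq m}f(m,n)x^n
=m!\,x\sum_{k\geq m-1}\left\{{k\atop m-1}\right\}x^k-x^m,\\
f(m,n)=(-1)^{n-m+1}
+m!\sum_{k=m}^n(-1)^{n-k}\left\{{k-1\atop m-1}\right\}.
\end{gather*}
\end{rem}

\subsection{The bound for the chromatic number.}

Here we follow \cite{BK}, except that we use only the dimension of $X$,
and not its homotopy type.

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $n=\chi(G)$. By assumption $\thom(K_m,G)$ is nonempty, so $G$ contains
a copy of $K_m$, and $n\geq m$. By (3) of Section~\ref{basic}, there is a
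$\zz$-equivariant map $\thom(K_m,G)\to X$. By naturality,
$\varpi_1^k(X)$ pulls back to $\varpi_1^k(\thom(K_m,G))$, so it is a
nonzero element of $H^k(X/\zz;\zz)$. The group $\zz$ permutes the cells of
$X$ freely, so $X/\zz$ is a CW complex of dimension $n-m$. Hence
$k\leq n-m$.
\end{proof}

\end{document}
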